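\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{A short proof that some metabelian groups are not self-similar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kochloukova and de Sousa Luiz that certain metabelian groups $A\rtimes Q$, with $A$ a domain of Krull dimension 2, are not self-similar. The proof uses neither $\Sigma$-theory nor Puiseux series, and it shows that their hypothesis of finite presentability can be omitted.
\end{abstract}

\section{Introduction}

A group is self-similar if it has a faithful state-closed action on a regular rooted tree of finite degree. The existence of such an action can be read off from the virtual endomorphisms of the group. This is due to Nekrashevych and Sidki \cite{NS} for actions that are transitive on the first level, and to Dantas, Santos and Sidki \cite{DSS} in general. The two cases differ already for $\Z\wr\Z$, which is self-similar \cite{DSS} but not transitive self-similar \cite{DS}. We make no transitivity assumption.

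Let $Q$ be a finitely generated abelian group and $A$ a finitely generated $\Z Q$-module on which $Q$ acts faithfully. Kochloukova and Sidki \cite{KS} proved that $A\rtimes Q$ is self-similar when $A$ has Krull dimension 1. In \cite{KL} Kochloukova and de Sousa Luiz found a class of counterexamples in Krull dimension 2. Their main theorem is the following statement, under the further assumption that $G$ is finitely presented.

{\bf Main Theorem} {\it Let $Q\simeq\Z^s$ with $s\geq 2$, let $A=\Z Q/I$ for an ideal $I$, and let $G=A\rtimes Q$, where $Q$ acts on $A$ by multiplication. Suppose that

1) $A$ is an integral domain of characteristic $0$ and Krull dimension $2$;

2) $A/pA$ is an infinite integral domain for each prime $p$;

3) each $q\in Q\setminus\{1\}$ has image in $A$ transcendental over $\Q$.

Then $G$ is not self-similar.}

\medskip

The only earlier proof known to us is the one in \cite{KL}. It uses the Bieri--Strebel criterion \cite{BS} and the theorems of Bieri and Groves \cite{BG1,BG2} to show that the relevant virtual endomorphisms permute finitely many boundary points of a spherical polyhedron. These points are characters of $Q$ known only up to positive scalars. The scalars are then determined by a case analysis of Puiseux series.

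We replace all of this by one observation, Lemma \ref{stable}: the subfields generated by the finite index subgroups of $Q$ have a smallest member $L$. Consequently a virtual endomorphism that kills no non-zero ideal of $A$ induces an \emph{automorphism} of $L$. An automorphism permutes the normalized discrete valuations, so no scalars arise, and the automorphisms in question lie in a finite group. Apart from textbook algebra, we use only that a non-constant function on a curve has a finite, non-empty set of zeros.

Several ideas come from earlier work. We keep the plan of \cite{KL}, which is to set aside the virtual endomorphisms that kill an ideal and to construct an invariant ideal of the form $mbA$. Steps 1 and 3 in the proof of Theorem \ref{dichotomy} adapt the proof of Lemma 6.2 and Step 5 of the proof of Theorem 4.3 of that paper. Controlling automorphisms through their action on valuations goes back to Bergman \cite{Be}; see also \cite{BG2,Gr}. Lemma \ref{stable} is a field-theoretic relative of the familiar fact that an irreducible curve in a torus has finite stabilizer unless it is a coset. Its proof uses a shortest linear relation, as in the Dedekind--Artin lemma on characters. All the steps are proved below, and no result of \cite{KL} is assumed.

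Sections \ref{prelim1} and \ref{prelim2} contain preliminaries. In Section \ref{virtual} we describe a single virtual endomorphism, and in Section \ref{rigidity} we find the element $b$. The Main Theorem is deduced in Section \ref{main}. Section \ref{examples} gives examples, one of which is not finitely presented.

\section{Preliminaries on self-similar groups}\label{prelim1}

Let $X$ be a finite alphabet. A faithful action of a group $G$ on the tree of words over $X$ is self-similar if for all $g\in G$ and $x\in X$ there is $g_x\in G$ such that
$$(xw)^g=x^g\,w^{g_x}\quad\hbox{for every word } w.$$
A virtual endomorphism of $G$ is a homomorphism from a subgroup of finite index to $G$. We need only the easy half of the criterion of \cite{NS,DSS}.

\begin{lemma}\label{criterion}
A self-similar group $G$ has a normal subgroup $N$ of finite index and finitely many homomorphisms $f_x:N\to G$ such that the only subgroup $C\leq N$ with $f_x(C)\subseteq C$ for all $x$ is the trivial one.
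\end{lemma}

\begin{proof}
Let $N$ be the kernel of the action on $X$ and put $f_x(g)=g_x$. For $g\in C$ we have $(xw)^g=x\,w^{f_x(g)}$ with $f_x(g)\in C$. By induction on length, $C$ fixes every word.
\end{proof}

\section{Preliminaries on commutative algebra}\label{prelim2}

Until the end of Section \ref{main}, $G=A\rtimes Q$ is as in the Main Theorem and $K$ is the field of fractions of $A$. By condition 3) we may regard $Q$ as a subgroup of $A^\times$. For $P\leq Q$ we write $\Z[P]$ and $\Q(P)$ for the subring and the subfield of $K$ generated by $P$. Thus $A=\Z[Q]$. We put $Q^m=\{q^m \mid q\in Q\}$.

The following two facts are standard.

\begin{lemma}\label{trdeg}
The transcendence degree $d$ of $K$ over $\Q$ is $1$.
\end{lemma}

\begin{proof}
By Noether normalization $A\otimes\Q$ has a chain of prime ideals of length $d$. Its contraction to $A$ ends in a prime whose quotient has characteristic $0$. This prime is not maximal, since a field that is finitely generated as a ring is finite. Hence $d+1\leq 2$, and $d\geq1$ by condition 3).
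\end{proof}

By a valuation of a field $L\supseteq\Q$ we always mean a \emph{surjective} valuation $v:L^\times\to\Z$ that vanishes on $\Q^\times$.

\begin{theorem}\cite[Cor.~1.1.20, Cor.~1.3.4]{St}\label{zeros}
Let $L$ be a finitely generated field of transcendence degree $1$ over $\Q$, and let $u\in L^\times$. The set of valuations $v$ of $L$ with $v(u)\neq0$ is finite, and it is non-empty if $u$ is transcendental over $\Q$.
\end{theorem}

\section{Virtual endomorphisms}\label{virtual}

We write $A$ additively, $\pi:G\to Q$ for the projection, and $\hat q$ for the element of the complement in $G$ that corresponds to $q\in Q\subseteq A^\times$. For $a\in A$ and $g\in G$ we have $g^{-1}ag=a\,\pi(g)$. Hence $[a,\hat q]=a(q-1)$, and the centralizer in $G$ of any non-zero element of $A$ is $A$.

Let $N$ be a normal subgroup of finite index in $G$, and let $m$ be a positive multiple of $[G:N]$. Then $A_0=N\cap A$ is an ideal of $A$ containing $mA$. For $q\in Q^m$ we have $\hat q\in N$, and so $A(q-1)\subseteq A_0$.

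Call a ring homomorphism $\sigma:\Z[Q^m]\to A$ \emph{monomial} if it is injective and $\sigma(Q^m)\subseteq Q$. In that case $\sigma(Q^m)\simeq\Z^s$ has finite index in $Q$.

\begin{theorem}\label{dichotomy}
Every homomorphism $f:N\to G$ satisfies one of the following:

a) the kernel of $f$ contains a non-zero ideal of $A$;

b) $f(mA)\subseteq mA$, and there is a monomial homomorphism $\sigma:\Z[Q^m]\to A$ such that
\begin{equation}\label{semilinear}
f(ar)=f(a)\sigma(r)\quad\hbox{for all } a\in A_0,\ r\in\Z[Q^m].
\end{equation}
\end{theorem}

\begin{proof}
Assume that a) fails.

{\bf Step 1.} {\it We have $f(A_0)\subseteq A$.} Take $1\neq q\in Q^m$. The non-zero ideal $A_0(q-1)$ consists of commutators of elements of $N$, so $f$ maps it into $[G,G]\subseteq A$. As a) fails, it contains an element $a_0$ with $0\neq f(a_0)\in A$. The abelian group $f(A_0)$ centralizes $f(a_0)$ and therefore lies in $A$.

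{\bf Step 2.} {\it Construction of $\sigma$.} For $a\in A_0$ and $q\in Q^m$, applying $f$ to $aq=\hat q^{-1}a\hat q$ gives $f(aq)=f(a)\,\pi(f(\hat q))$. So for $r=\sum n_iq_i$, with $n_i\in\Z$ and $q_i\in Q^m$,
$$f(ar)=f(a)\sum n_i\,\pi(f(\hat q_i)).$$
Taking $a=a_0$ shows that the last sum depends only on $r$. Call it $\sigma(r)$. Then $\sigma$ is a ring homomorphism that satisfies (\ref{semilinear}) and maps $Q^m$ into $Q$. If $\sigma(r)=0$, then $f$ kills the ideal $A_0r$, so $r=0$. Thus $\sigma$ is monomial.

{\bf Step 3.} {\it We have $f(mA)\subseteq mA$.} Suppose that $f(ma)\notin mA$ for some $a\in A$. Write $f(ma)=ez$, with $z\in A$ and with $e$ a divisor of $m$ that is as large as possible. Choose a prime $p$ dividing $m/e$. Then $z\notin pA$. For every $q\in Q^m$ we have $a(q-1)\in A_0$, and (\ref{semilinear}) gives
$$ez\,(\sigma(q)-1)=f(ma(q-1))=m\,f(a(q-1))\in mA.$$
Hence $z(\sigma(q)-1)\in pA$, and $\sigma(q)-1\in pA$ because $A/pA$ is a domain. Since $\sigma(Q^m)$ has finite index in $Q$, the image of $Q$ in $A/pA$ is finite. This image spans $A/pA$ over $\mathbb{F}_p$, so $A/pA$ is finite, contrary to condition 2).
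\end{proof}

\section{Rigidity of monomial homomorphisms}\label{rigidity}

\begin{lemma}\label{stable}
There are an integer $n\geq1$ and a field $L\subseteq K$ such that $\Q(P)=L$ for every subgroup $P$ of finite index in $Q^n$.
\end{lemma}

\begin{proof}
Let $\overline K$ be an algebraic closure of $K$, and let $\overline\Q\subseteq\overline K$ be the field of algebraic numbers. As $s\geq2$, Lemma \ref{trdeg} gives a polynomial relation between two members of a basis of $Q$. So the set $Q$ is linearly dependent over $\overline\Q$. Take a minimal dependent subset and divide by one of its elements. This yields a relation
\begin{equation}\label{relation}
1=c_1q_1+\dots+c_lq_l,\qquad c_i\in\overline\Q^{\times},\quad q_i\in Q\setminus\{1\},
\end{equation}
in which $q_1,\dots,q_l$ are linearly independent over $\overline\Q$. By condition 3), $t=c_1q_1$ is transcendental.

Let $P$ have finite index in $Q$ and let $\tau\in\mathrm{Gal}(\overline K/\Q(P))$. Since $\tau$ fixes a positive power of $q_i$, it multiplies $q_i$ by a root of unity. It also preserves $\overline\Q$, so $\tau(c_iq_i)\in\overline\Q\,q_i$. Apply $\tau$ to (\ref{relation}) and compare coefficients: $\tau$ fixes each term $c_iq_i$. Therefore $t\in\Q(P)$.

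Thus all the fields $\Q(P)$ lie between $\Q(t)$ and $K$, and $[K:\Q(t)]<\infty$ by Lemma \ref{trdeg}. Choose $n$ such that $L=\Q(Q^n)$ has the least possible degree over $\Q(t)$. A subgroup $P$ of finite index in $Q^n$ contains some $Q^{n'}$. Then $\Q(Q^{n'})\subseteq\Q(P)\subseteq L$, and minimality forces equality.
\end{proof}

\begin{theorem}\label{fixed}
Let $m$ be a positive multiple of the integer $n$ of Lemma \ref{stable}. Every non-zero ideal $J$ of $A$ contains a non-zero element $b\in\Z[Q^m]$ that is fixed by all monomial homomorphisms $\Z[Q^m]\to A$.
\end{theorem}

\begin{proof}
We have $L=\Q(Q^m)$. Let $\Gamma$ be the group of those automorphisms $\gamma$ of $L$ for which $Q^m\cap\gamma(Q^m)$ has finite index in both $Q^m$ and $\gamma(Q^m)$.

{\bf Step 1.} {\it Every monomial $\sigma$ extends to an element of $\Gamma$.} Being injective, $\sigma$ extends to an embedding $L\to K$. The group $P=Q^m\cap\sigma(Q^m)$ has finite index in both $Q^m$ and $\sigma(Q^m)$. By Lemma \ref{stable} each of $\sigma^{-1}(P)$ and $P$ generates $L$. Hence $\sigma(L)=L$ and $\sigma\in\Gamma$.

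{\bf Step 2.} {\it The group $\Gamma$ is finite.} Let $S$ be the set of valuations of $L$ that do not vanish identically on $Q^m$. It is finite by Theorem \ref{zeros}, because $Q^m$ is finitely generated. A homomorphism to $\Z$ that vanishes on a subgroup of finite index is zero, so $\Gamma$ permutes $S$ by $v\mapsto v\circ\gamma$.

Suppose that $\gamma\in\Gamma$ fixes each element of $S$, and let $q\in Q^m\cap\gamma^{-1}(Q^m)$. The element $u=\gamma(q)/q$ of $Q^m$ has $v(u)=0$ for $v\in S$, by the choice of $\gamma$, and for $v\notin S$, by the definition of $S$. By Theorem \ref{zeros} it is algebraic over $\Q$, so $u=1$ by condition 3). Thus $\gamma$ fixes pointwise a subgroup of finite index in $Q^m$, and $\gamma=1$ by Lemma \ref{stable}. Hence $\Gamma$ acts faithfully on the finite set $S$.

{\bf Step 3.} {\it Construction of $b$.} The group $P_0=\bigcap_{\gamma\in\Gamma}\gamma(Q^m)$ is $\Gamma$-invariant and has finite index in $Q^m$. In particular $A$ is integral over $\Z[P_0]$. So $J\cap\Z[P_0]$ contains an element $c\neq0$, namely the constant term of an integral equation of least degree for a non-zero element of $J$. Put
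$$b=\prod_{\gamma\in\Gamma}\gamma(c).$$
All the factors are non-zero elements of $\Z[P_0]$, and one of them is $c$. Hence $0\neq b\in J\cap\Z[Q^m]$. Finally $b$ is fixed by $\Gamma$, and so by every monomial $\sigma$.
\end{proof}

\section{The proof of the Main Theorem}\label{main}

Suppose that $G$ is self-similar. Take $N$ and the maps $f_x$ from Lemma \ref{criterion}, take $n$ from Lemma \ref{stable}, and put $m=n[G:N]$. For each $f_x$ that satisfies a) in Theorem \ref{dichotomy}, choose a non-zero ideal of $A$ in its kernel. Let $J$ be the product of these ideals, with $J=A$ if there are none. Since $A$ is a domain, $J\neq0$. Let $b\in J$ be given by Theorem \ref{fixed}, and put
$$C=mbA.$$
This is a non-trivial subgroup of $N$. If $f_x$ satisfies a), then it kills $C$, because $C\subseteq J$. Otherwise $f_x$ satisfies b) for some monomial $\sigma_x$, and
$$f_x(C)=f_x(mA)\,\sigma_x(b)=f_x(mA)\,b\subseteq mbA=C.$$
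So $f_x(C)\subseteq C$ for every $x$, which contradicts Lemma \ref{criterion}. \qed

\section{Examples}\label{examples}

1) The hypothesis $s\geq2$ cannot be dropped. The self-similar group $\Z\wr\Z=\Z[x^{\pm1}]\rtimes\langle x\rangle$ satisfies conditions 1)--3) with $s=1$. Here Lemma \ref{stable} fails, since the fields $\Q(x^n)$ have no smallest member.

2) The motivating example of \cite{KL} is $A=\Z[x,1/x(x+1)]$ with $Q=\langle x,x+1\rangle$. For (\ref{relation}) we can take $1=(x+1)-x$, which shows that $L=\Q(x)$. The set $S$ consists of the valuations at $0$, $-1$ and $\infty$. The group $\Gamma$ is the symmetric group on these three points, generated by $x\mapsto1/x$ and $x\mapsto-1-x$.

3) Let $y=(x^2+x+1)/(x+1)$ and $Q=\langle x,y\rangle\leq\Q(x)^\times$. Since $y-x=1/(x+1)$, the ring $A=\Z[Q]$ is obtained from $\Z[x]$ by inverting $x(x+1)(x^2+x+1)$. Conditions 1)--3) follow, so $G=A\rtimes Q$ is not self-similar.

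If $G$ were finitely presented, then by the Bieri--Strebel criterion \cite{BS} $A$ would be a finitely generated module over $\Z[x^{\pm1},y]$ or over $\Z[x^{\pm1},y^{-1}]$. The valuation at $x^2+x+1$ is non-negative on the first ring, and the valuation at $x+1$ is non-negative on the second. Neither valuation is bounded below on $A$. So $G$ is not finitely presented, and it is not covered by the theorem of \cite{KL}.

\end{document}
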